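\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\sm}{\setminus}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\TOP}{\mathrm{TOP}}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\ks}{ks}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\sig}{sig}

\title{Realising the Casson-Sullivan invariant without stabilisation}
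\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galvin showed that every class in $H^3(X,\partial X;\Z/2)$ is the Casson-Sullivan invariant of a homeomorphism, once the orientable $4$-manifold $X$ has been stabilised by $S^2\times S^2$. We prove that neither the stabilisation nor the orientation is needed if the universal cover of $X$ is not spin and $\pi_1(X)$ is good. For an arbitrary fundamental group a $\pi_1$-null sphere of odd Euler number suffices, and hence so does one blow-up. We also remove the stabilisation for all orientable manifolds with finite fundamental group, and we determine exactly which simply-connected summands can take the place of $S^2\times S^2$. As an application, homeomorphic smooth $4$-manifolds with non-spin universal cover are smoothly $s$-cobordant, whatever their fundamental group.
\end{abstract}

\maketitle

\section{Introduction}

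\subsection{Results}

Let $f\colon X\to X'$ be a homeomorphism of compact smooth $4$-manifolds. The obstruction to smoothing its mapping cylinder is the Casson-Sullivan invariant $\cs(f)\in H^3(X,\partial X;\Z/2)$. It vanishes exactly when $f$ is stably pseudo-isotopic to a diffeomorphism.

We say that $X$ has \emph{full realisation} if, for every homeomorphism $f_0\colon X\to X'$ to a smooth manifold and every $\eta\in H^3(X,\partial X;\Z/2)$, there is a homeomorphism $f\colon X\to X'$ which agrees with $f_0$ on the boundary and has $\cs(f)=\eta$. Galvin \cite[Theorem 1.1]{Gal} realised every $\eta$ for orientable manifolds after a smooth connected sum with $S^2\times S^2$. Our main theorem needs no stabilisation.

Call a generically immersed $2$-sphere in $X$ \emph{odd} if its normal Euler number is odd, and \emph{$\pi_1$-null} if every loop in its image is null-homotopic in $X$. There is an odd sphere in $X$ if and only if the universal cover of $X$ is not spin.

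\begin{thm}\label{thm:main}
Let $X$ be a compact, connected, smooth $4$-manifold, not necessarily orientable. Then $X$ has full realisation in each of the following cases.
\begin{enumerate}[(i)]
\item The universal cover of $X$ is not spin, and $\pi_1(X)$ is good.
\item There is a $\pi_1$-null odd sphere in $X$, and $\pi_1(X)$ is arbitrary.
\item $X$ is orientable and $\pi_1(X)$ is finite.
\end{enumerate}
\end{thm}

Case (ii) applies whenever $X$ has a simply-connected open subset which is not spin. A locally flat sphere of odd square gives such a subset, as does a topological $\CP^2$ summand. The next theorem decides, for every closed simply-connected manifold, whether it can replace $S^2\times S^2$ in Galvin's theorem. We count the zero form as even and definite.

\begin{thm}\label{thm:summands}
Let $Y$ be a closed, simply-connected, topological $4$-manifold with intersection form $Q$. Consider the compact, connected, smooth $4$-manifolds $X$ which are homeomorphic to $X_0\#Y$ for some topological manifold $X_0$.
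\begin{enumerate}[(a)]
\item All such $X$ have full realisation if and only if $Q$ is odd.
\item All orientable such $X$ have full realisation if and only if $Q$ is odd, or is indefinite, or has an orthogonal summand of rank congruent to $8$ modulo $16$.
\end{enumerate}
If $Q$ is as in (b) and $X$ is non-orientable, then every $\eta$ with $w_1(X)\cup\eta=0$ is the invariant of a self-homeomorphism of $X$.
\end{thm}

\begin{rmk}
By Donaldson's theorem \cite{Don}, every smooth $Y$ with $b_2(Y)>0$ satisfies the condition in (b). In proving (a) we will see that $\cs$ vanishes on all self-homeomorphisms of $\RP^4\#(\#^kS^2\times S^2)$. This rules out the non-orientable extension contemplated in \cite[Remark 1.3]{Gal}.
\end{rmk}

Our homeomorphisms come from $s$-cobordisms, and these exist for every fundamental group.

\begin{thm}\label{thm:scob}
Let $X$ be a compact, connected, smooth $4$-manifold. Suppose that its universal cover is not spin, or that it is orientable with finite fundamental group. Then every class in $H^3(X,\partial X;\Z/2)$ is the Kirby-Siebenmann invariant of a topological $s$-cobordism from $X$ to itself. Consequently, every smooth manifold which is homeomorphic, or just topologically $s$-cobordant, to $X$ is smoothly $s$-cobordant to $X$.
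\end{thm}

Now let $X$ be oriented with spin universal cover, and put $\pi=\pi_1(X)$. Then $w_2(X)$ is pulled back from a unique class $w\in H^2(\pi;\Z/2)$. Let
\[
I_1\colon H_1(\pi;\Z)\to L^s_5(\Z[\pi])_{(2)},\qquad \kappa_3\colon H_3(\pi;\Z/2)\to L^s_5(\Z[\pi])_{(2)}
\]
be the components of the assembly map (see Section~\ref{sec:spin}), and define
\[
K(\pi,w):=\{\,(a \bmod 2)+w\cap y \mid I_1(a)+\kappa_3(y)=0\,\}\subset H_1(\pi;\Z/2)\cong H^3(X,\partial X;\Z/2).
\]

\begin{thm}\label{thm:spin}
Let $X$ be a compact, connected, smooth, oriented $4$-manifold with spin universal cover. Every class in $K(\pi,w)$ is the Kirby-Siebenmann invariant of a topological $s$-cobordism from $X$ to itself. If $\pi$ is good, it is also the Casson-Sullivan invariant of a self-homeomorphism of $X$.
\end{thm}

The subgroup $K(\pi,w)$ contains the class of every element of finite order. It is the whole group if $w$ is non-zero on some central subgroup of order two (Corollary~\ref{cor:K}).

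\begin{rmk}
In Theorem~\ref{thm:main}(i) it is not enough that $X$ itself is not spin (Example~\ref{ex:flat}). Moreover, every finitely presented group with $b_1>0$ is the fundamental group of a spin manifold without full realisation (Example~\ref{ex:spin}).

We leave two questions open. We do not know whether goodness can be dropped from Theorem~\ref{thm:main}(i), as it is in Theorem~\ref{thm:scob}. And when the universal cover is spin we do not determine the realised classes for every $X$: Theorem~\ref{thm:spin} is a lower bound.
\end{rmk}

\subsection{Background}

\subsubsection{Earlier realisation results}
Besides his stable theorem, Galvin proved an unstable one for orientable manifolds with good fundamental group which satisfy a condition on the surgery obstruction map of $X\times I$ \cite[Theorem 1.7]{Gal}. He verified the condition for finite groups under a vanishing hypothesis on $SK_1$. His condition uses only classes $y$ coming from $H_3(X;\Z/2)$, for which $w\cap y=0$, so that theorem follows from Theorems~\ref{thm:main}(i) and~\ref{thm:spin}. Pamuk \cite{Pam} has since studied the invariant on $\RP^2\times S^2$.

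Kupers and Powell used Galvin's theorems to smooth $h$-cobordisms. Theorem~\ref{thm:main}(iii) removes the hypothesis $SK_1=0$ from \cite[Theorem A(ii)]{KP}, since it is used there only for realisation. Theorem~\ref{thm:scob} sharpens Gompf's theorem \cite{Gom} that the manifolds in question are stably diffeomorphic.

The closest precedent for Theorem~\ref{thm:main}(i) is due to Stong and Wang \cite{SW}. For closed oriented manifolds with fundamental group $\Z$ and odd form, they found a $\Z/2$ of pseudo-isotopy classes not seen by $\pi_1$ and $\pi_2$. We regard that case of Theorem~\ref{thm:main}(i) as implicit in their work.

\subsubsection{Sources of the method}
That an odd sphere allows one to change a Kirby-Siebenmann invariant is familiar from the star construction and the theory of connected sum decompositions \cite[\S\S10.3--10.4]{FQ}, \cite{Sto}. Teichner \cite{Tei} and Davis \cite{Dav} studied the analogue for spin universal cover, and Theorem~\ref{thm:spin} is a counterpart of this one dimension higher. Kreck \cite{Kre} used the idea of moving a non-smoothable summand around a loop. Regluing a cobordism along its middle level goes back to Wall \cite{Wal2}, and inserting a model homeomorphism along a circle is Galvin's strategy.

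\subsection{Outline}
Section~\ref{sec:cs} gives two tools for computing the invariant. In Section~\ref{sec:odd} we prove cases (i) and (ii) of Theorem~\ref{thm:main}. In Section~\ref{sec:spin} we prove Theorem~\ref{thm:spin} and deduce case (iii). Section~\ref{sec:summands} contains the proof of Theorem~\ref{thm:summands} and the examples, and Section~\ref{sec:scob} the proof of Theorem~\ref{thm:scob}.

\subsection{Notation}
Homology and cohomology have $\Z/2$ coefficients unless others are shown. We identify $H^3(X,\partial X)$ with $H_1(X)$ by Poincar\'e duality. The symbols $\cong$ and $\approx$ between manifolds mean diffeomorphic and homeomorphic. Homeomorphisms of smooth manifolds restrict to diffeomorphisms of the boundaries, and cobordisms are products along the boundary. We write $\Ch$ for the Chern manifold, which has the intersection form of $\CP^2$ and $\ks(\Ch)=1$.

A group $\Gamma$ is \emph{good} if, for every disc-like capped grope $G^c$ of height $1.5$ and every homomorphism $\pi_1(G^c)\to\Gamma$, there is an immersed disc in $G^c$ with the same framed boundary whose double point loops lie in the kernel \cite{DET}. Finite groups, solvable groups and subgroups of good groups are good.

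\section{Computing the Casson-Sullivan invariant}\label{sec:cs}

We first recall the standard properties of the invariant. We then show that it can be computed locally, and give a formula for it when the fundamental group is $\Z$.

\subsection{Properties}

A \emph{formal smoothing} of a topological $4$-manifold $M$ is a lift $\ell$ of its stable tangent microbundle to $B\mathrm{O}$, extending the lift given by the smoothing of $\partial M$. In our range of dimensions $\TOP/\mathrm{O}$ is a $K(\Z/2,3)$. So the only obstruction to a formal smoothing is $\ks(M)\in H^4(M,\partial M)$, and two lifts which agree on $A\subset M$ are compared by a difference class $d(\ell,\ell')\in H^3(M,A)$. A homeomorphism $f\colon(M,\ell)\to(M',\ell')$ has $\cs(f)=d(\ell,f^*\ell')$ \cite[\S2.3]{Gal}. Additivity of difference classes gives, in homological notation,
\begin{equation}\label{eq:comp}
\cs(g\circ f)=\cs(f)+f_*^{-1}\cs(g).
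\end{equation}
We use the following facts from \cite[Essay IV]{KS}, \cite[\S\S8.6, 10.2]{FQ} and \cite[\S2.4]{Gal}.
\begin{enumerate}[(P1)]
\item A compact $5$-manifold $W$ with smoothed boundary has an invariant $\ks(W)\in H^4(W,\partial W)\cong H_1(W)$, which vanishes if and only if the smoothing extends. It is additive under gluing along smooth parts of the boundary. For the mapping cylinder of $f$ it is $\cs(f)$.
\item For compact $4$-manifolds $Z$, the number $\ks(Z)\in\Z/2$ is additive under connected sum and under gluing along boundary components. If $Z$ is spin and $\partial Z$ is a union of homology spheres, then $\ks(Z)=\sig(Z)/8+\mu(\partial Z)$, where $\mu$ is the Rochlin invariant.
\item Neither pseudo-isotopy nor stabilisation by $S^2\times S^2$ changes $\cs(f)$. If $\cs(f)=0$, then the source and target of $f$ are stably diffeomorphic.
\end{enumerate}

For a smooth $X$, let $R(X)\subset H_1(X)$ be the set of invariants of self-homeomorphisms which fix $\partial X$ pointwise and induce the identity on $H_1(X)$. By \eqref{eq:comp} this is a subgroup, and $X$ has full realisation if $R(X)=H_1(X)$.

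Call an $s$-cobordism $W$ from $X$ to itself \emph{neutral} if its two ends induce the same isomorphism $H_1(X)\cong H_1(W)$. If $W$ is homeomorphic to $X\times I$ relative to $X\times\{0\}\cup\partial X\times I$, we call it a \emph{product}. It is then the mapping cylinder of a homeomorphism fixing $\partial X$. Hence
\begin{equation}\label{eq:product}
\ks(W)\in R(X)\quad\text{whenever $W$ is a neutral product.}
\end{equation}

\subsection{Locally supported homeomorphisms}

\begin{lem}\label{lem:local}
Let $U$ be a compact topological $4$-manifold with $H^3(U)=H^4(U)=0$, and let $g$ be a self-homeomorphism of $U$ which is the identity near $\partial U$. There is a class $\cs(g)\in H_1(U)$ with the following property. For every topological embedding $j$ of $U$ in the interior of a compact, formally smooth $4$-manifold $M$, the extension of $g$ by the identity has invariant $j_*\cs(g)$.
\end{lem}

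\begin{proof}
The interior $\mathring U$ has a formal smoothing $\ell$, unique up to homotopy. The lifts $\ell$ and $g^*\ell$ agree outside the support of $g$, so we may set $\cs(g):=d(\ell,g^*\ell)\in H^3_c(\mathring U)\cong H_1(U)$. If $\ell_t$ is a homotopy of lifts, then $\ell_t$ and $g^*\ell_t$ agree outside that same compact set for all $t$. So the class does not depend on $\ell$. Now take $\ell$ to be pulled back from $M$, and apply excision.
\end{proof}

The lemma applies to $U=N\#Y$, where $N$ is a $D^3$-bundle over $S^1$ and $Y$ is closed and simply-connected. Indeed $H^3(U)\cong H_1(U,\partial U)=0$ and $\partial U\neq\emptyset$.

\subsection{A formula for infinite cyclic fundamental group}

\begin{lem}\label{lem:cover}
Let $M$ be a compact, connected, formally smooth $4$-manifold with $\pi_1(M)\cong\Z$. Let $S$ be a bicollared non-separating $3$-sphere in its interior, with lifts $S_n$, $n\in\Z$, to the universal cover. Let $f$ be a self-homeomorphism of $M$ with lift $\wt f$. Choose $n$ so that $\wt f(S_n)$ misses $S_0$, and let $Z$ be the compact region between these two spheres. Then $\cs(f)=\ks(Z)$ in $H_1(M)=\Z/2$.
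\end{lem}

\begin{proof}
Let $\ell$ be the formal smoothing. For a bicollared $3$-sphere $\Sigma$ in $M$ or $\wt M$, let $e(\Sigma)\in H^3(\Sigma)=\Z/2$ be the difference between $\ell$ and the lift given by the product smoothing of $\Sigma\times\R$. This is well defined, because smoothings of $3$-manifolds and bicollars are unique up to isotopy. Since $f$ carries a product smoothing near $S$ to one near $f(S)$,
\[
\langle d(\ell,f^*\ell),[S]\rangle=e(S)+e(f(S))=e(S_0)+e(\wt f(S_n)).
\]
The left side is $\cs(f)$, as $S$ meets a generator of $H_1(M)$ once.

On the other hand, $\ks(Z)$ is the obstruction to extending over $Z$ the lift given by the smoothing of $\partial Z$. The lift $\ell$ is defined on all of $Z$. It differs from the boundary lift by $e(S_0)$ and $e(\wt f(S_n))$ on the two spheres, and agrees with it on the other boundary components. So $\ks(Z)$ equals the right side.
\end{proof}

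\section{Realisation using an odd sphere}\label{sec:odd}

This section proves cases (i) and (ii) of Theorem~\ref{thm:main}. The key is a model homeomorphism which has non-zero invariant but acts trivially on $\pi_2$. The trivial action is what allows the extra summands to be removed afterwards.

\begin{prop}\label{prop:model}
Let $N$ be either of the two $D^3$-bundles over $S^1$. There is a self-homeomorphism $\rho$ of $N\#\CP^2\#\ol{\CP}{}^2$ which is the identity near the boundary, induces the identity on $\pi_2$ for a basepoint in the boundary, and has $\cs(\rho)\neq0$.
\end{prop}

We prove this in Section~\ref{sbs:model}. First we use it to construct $s$-cobordisms.

\begin{prop}\label{prop:cobordism}
Let $V$ be a compact, connected, smooth $4$-manifold containing an odd sphere, and let $\gamma$ be a loop in $V$. There is a neutral $s$-cobordism $W$ from $V$ to itself, with one $2$-handle and one $3$-handle, such that $\ks(W)=[\gamma]$.
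\end{prop}

\begin{proof}[Proof (assuming Proposition~\ref{prop:model})]
Take $\gamma$ to be embedded in the interior, with tubular neighbourhood $N$. Form $V_1:=V\#\CP^2\#\ol{\CP}{}^2$ inside $N$, and extend $\rho$ by the identity to $F\colon V_1\to V_1$. By Lemma~\ref{lem:local}, $\cs(F)=[\gamma]$. Loops and spheres in $V$ can be pushed off $N$ by general position. As a module, $\pi_2(V_1)$ is generated by such spheres and the two copies of $\CP^1$. Hence $F$ induces the identity on $\pi_1$ and $\pi_2$.

Next we recall Wall's argument \cite{Wal1} that $V_1\cong V\#(S^2\times S^2)$. These manifolds are the surgeries on a small circle $c\subset V$ with its two framings. Sweeping out the odd sphere by circles gives a loop of maps $S^1\to V$ based at $c$, and by general position we may take it to be a loop of embeddings. Its trace $\tau\colon T^2\to V$ factors up to homotopy through a degree one map to the odd sphere. The bundle $\tau^*TV$ is the sum of a trivial line bundle and the bundle of normal spaces of the circles. So the latter is orientable with $w_2\neq0$. Isotopy extension therefore gives a diffeomorphism of $V$, isotopic to the identity relative to $\partial V$, which fixes $c$ and exchanges its two framings. It induces the required diffeomorphism, compatibly with the identifications of both first homology groups with $H_1(V)$.

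Introduce a cancelling pair of smooth $2$- and $3$-handles in $V\times I$. We have just identified the middle level with $V_1$. Cut along it and insert the mapping cylinder of $F$, obtaining $W$. Both halves are smooth, so $\ks(W)=\cs(F)=[\gamma]$ by (P1). In each half, both ends include by isomorphisms on $\pi_1$. Since $F$ is the identity on $\pi_1$, both ends of $W$ include by isomorphisms on $\pi_1$, and they induce the same map on $H_1$. The attaching sphere of the $3$-handle has been replaced by a homotopic sphere. Its equivariant intersection number with the belt sphere of the $2$-handle is thus still $1$, and $W$ is an $s$-cobordism.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:model}}\label{sbs:model}

The idea is to write $\CP^2\#\ol{\CP}{}^2$ as $\Ch\#\ol{\Ch}$, move $\Ch$ once around the circle, and then move $\CP^2$ back.

Put $\varepsilon=+$ if $N$ is orientable and $\varepsilon=-$ otherwise. Fix an oriented smooth ball $B$ in the interior of $N$, and disjoint smaller balls $B_1,B_2$ in the interior of $B$. For closed, oriented, simply-connected $Y_1$ and $Y_2$, let $B(Y_1,Y_2)\subset N(Y_1,Y_2)$ be the result of replacing each $B_i$ by a punctured copy of $Y_i$.

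Drag $B_1$ once around the circle by a smooth isotopy which is fixed near $\partial N\cup B_2$. We arrange that the final diffeomorphism $p$ restricts on $B_1$ to the identity if $\varepsilon=+$, and to a reflection if $\varepsilon=-$. Extending $p$ by the identity maps of the punctured summands gives the \emph{slide}
\[
p_{Y_1}\colon N(Y_1,Y_2)\to N(\varepsilon Y_1,Y_2).
\]
It is a diffeomorphism when $Y_1$ and $Y_2$ are smooth.

Let $\wh N$ be the double of $N$, and let $S$ be a fibre $3$-sphere missing $B$. Extend all maps over $\wh N\sm N$ by the identity, and lift them to the universal covers so that they are the identity over $\wh N\sm N$. Number the lifts so that $B^j$ lies between $S_j$ and $S_{j+1}$, and so that
\[
\wt p(B_1^j)=B_1^{j+1},\qquad \wt p(B_2^j)=B_2^j.
\]
For $m\ll n$, the region between $S_m$ and $\wt p(S_n)$ is smooth. It contains $B_1^j$ for $m\le j\le n$ and $B_2^j$ for $m\le j\le n-1$, and misses the other lifts. This is an odd number of balls, so (P2) gives
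\begin{equation}\label{eq:count}
\ks\big(\text{region between $S_m$ and $\wt p_{Y_1}(S_n)$}\big)=1\qquad\text{if }\ks(Y_1)=\ks(Y_2)=1.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:model}]
Write $P=\CP^2$ and fix an isomorphism $\iota\colon H_2(P;\Z)\to H_2(\Ch;\Z)$. For each sign, the manifolds $(\pm P)\#(-P)$ and $(\pm\Ch)\#(-\Ch)$ have $\ks=0$, and $\iota\oplus\iota$ is an isometry of their forms. By Freedman's classification \cite[Theorem 10.1]{FQ} it is induced by an orientation-preserving homeomorphism. By the annulus theorem \cite[\S8.1]{FQ} we may take this to be the identity on a ball. Removing that ball gives homeomorphisms $B(\pm P,-P)\to B(\pm\Ch,-\Ch)$ which are the identity on $\partial B$. Extend them by the identity to
\[
\varphi_\pm\colon N(\pm P,-P)\to N(\pm\Ch,-\Ch),
\]
and define $\rho$ as the composite
\[
N(P,-P)\xrightarrow{\varphi_+}N(\Ch,-\Ch)\xrightarrow{p_{\Ch}}N(\varepsilon\Ch,-\Ch)\xrightarrow{\varphi_\varepsilon^{-1}}N(\varepsilon P,-P)\xrightarrow{p_P^{-1}}N(P,-P).
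\]

We have $\pi_2(N(Y_1,Y_2))=\Z[t^{\pm1}]\otimes(H_2(Y_1;\Z)\oplus H_2(Y_2;\Z))$. Each slide multiplies the first summand by $t$ and fixes the second, while $\varphi_\pm$ induces $\Id\otimes(\iota\oplus\iota)$. So $\rho$ induces the identity on $\pi_2$.

By Lemmas~\ref{lem:local} and~\ref{lem:cover}, $\cs(\rho)=\ks(Z)$, where $Z$ is the region between $S_0$ and $\wt\rho(S_n)$ for large $n$. The maps $\wt\varphi_\pm$ fix every $S_j$. So $\wt p_P$ carries $Z$ to the region between $\wt p_P(S_0)$ and
\[
\Sigma:=\wt\varphi_\varepsilon^{-1}\wt p_{\Ch}(S_n).
\]
For $m\ll0$ the region between $S_m$ and $\wt p_P(S_0)$ is smooth. Hence $\ks(Z)$ equals the invariant of the region between $S_m$ and $\Sigma$. Finally, $\wt\varphi_\varepsilon$ carries this to the region between $S_m$ and $\wt p_{\Ch}(S_n)$, whose invariant is $1$ by \eqref{eq:count}.
\end{proof}

The same count gives a second model, which we need in Section~\ref{sec:summands}.

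\begin{lem}\label{lem:slide}
If $Y_1$ is closed and simply-connected with $\ks(Y_1)=1$, then the slide of $Y_1$ in $(S^1\times D^3)\#Y_1$ has non-zero invariant.
\end{lem}

\begin{proof}
Embed this manifold in $M=(S^1\times S^3)\#Y_1\#Y_1$, where the second sum is taken in a ball missing $N\cup S$. Since $\ks(M)=0$, there is a formal smoothing of $M$. The new ball is fixed during the isotopy, so it can play the role of $B_2$ in \eqref{eq:count}. Apply Lemmas~\ref{lem:cover} and~\ref{lem:local}.
\end{proof}

\subsection{Product structures}

If $\pi_1(X)$ is good, then every topological $s$-cobordism on $X$ is a product \cite[Theorem 7.1A]{FQ}. For case (ii) we need the following form of the disc embedding theorem, in which only the image of a fundamental group has to be good. Compare \cite[Theorem 3.4]{CP}.

\begin{lem}\label{lem:disc}
Let $M_0\subset M$ be connected $4$-manifolds such that the image $\Gamma$ of $\pi_1(M_0)\to\pi_1(M)$ is good. Let $D_1,\dots,D_k$ be framed immersed discs in $M_0$, with disjointly embedded boundaries in $\partial M$. Suppose that, over $\Z[\pi_1(M_0)]$, they have framed algebraically dual spheres in $M_0$ whose intersection and self-intersection numbers vanish. Then there are disjoint locally flat discs in $M$ with the same framed boundaries.
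\end{lem}

\begin{proof}
For $M_0=M$ this is \cite[Theorem 5.1A]{FQ}, \cite[Theorem A]{PRT}. Its proof has three steps; see \cite[\S1.2]{PRT}.

The first step constructs capped gropes with dual capped surfaces. It makes no assumption on the fundamental group, and we carry it out in $M_0$.

The second step works inside these capped gropes, and produces capped gropes of height four whose double point loops are null-homotopic in the ambient manifold. This is the only use of goodness. Since our gropes lie in $M_0$, the homomorphisms from their fundamental groups to $\pi_1(M)$ take values in $\Gamma$. So goodness of $\Gamma$ makes the double point loops null-homotopic in $M$.

The third step turns the null-homotopies into tower caps and finds flat discs in the resulting capped towers. It makes no assumption on the fundamental group, and we carry it out in $M$.
\end{proof}

\begin{thm}\label{thm:technical}
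Let $X$ be a compact, connected, smooth $4$-manifold, and let $\Sigma\subset X$ be the image of an odd sphere. Let $\Gamma\le\pi_1(X)$ be a good subgroup containing the image of $\pi_1(\Sigma)$. Then $[\gamma]\in R(X)$ for every $\gamma\in\Gamma$.
\end{thm}

\begin{proof}
Let $V$ be a regular neighbourhood of the wedge of $\Sigma$ and a circle representing $\gamma$. The image of $\pi_1(V)$ lies in $\Gamma$, so it is good. Take the $s$-cobordism on $V$ from Proposition~\ref{prop:cobordism}, and extend it by the product cobordism on the rest of $X$. We get a neutral $s$-cobordism $W$ with $\ks(W)=[\gamma]$. By \eqref{eq:product} it suffices to show that $W$ is a product.

Let $V_1\subset X_1$ be the middle levels. Let $A,A'\subset V_1$ be the belt sphere of the $2$-handle and the attaching sphere of the $3$-handle. They are algebraically dual over $\Z[\pi_1(V)]$. Run the proof of the $s$-cobordism theorem \cite[\S7.1]{FQ}, \cite[Chapter 20]{DET} in $V_1$, up to the point where it invokes the disc embedding theorem. This part holds for any group. It isotopes $A'$ so that $A\cup A'$ has geometrically dual spheres. It then provides Whitney discs for the excess intersections, which satisfy the hypotheses on the $D_i$ in Lemma~\ref{lem:disc} with $M_0=V_1\sm\nu(A\cup A')$.

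Put $M=X_1\sm\nu(A\cup A')$. The geometric duals show that $\pi_1(M_0)\cong\pi_1(V)$ and $\pi_1(M)\cong\pi_1(X)$. So Lemma~\ref{lem:disc} gives disjoint, framed, embedded Whitney discs in $M$. After the Whitney moves the two handles cancel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and (ii)]
Every class in $H_1(X)$ is represented by some $\gamma\in\pi_1(X)$. Apply Theorem~\ref{thm:technical} with $\Gamma=\pi_1(X)$ in case (i), and with the cyclic group $\Gamma=\langle\gamma\rangle$ in case (ii). This gives $R(X)=H_1(X)$.
\end{proof}

\section{Realisation when the universal cover is spin}\label{sec:spin}

We now prove Theorem~\ref{thm:spin}. The plan is to surger a $2$-sphere in $X\times I$ so that the class $y$ becomes available, change the result within its homotopy type, and surger back.

\subsection{Normal invariants}

Let $T$ be a compact, oriented, smooth $5$-manifold, and let $c\colon T\to B\pi$ induce an isomorphism on $\pi_1$. The Kervaire and signature classes identify the group $[T/\partial T,G/\TOP]$ of normal invariants with the group of pairs
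\[
(k,l)\in H^2(T,\partial T)\oplus H^4(T,\partial T;\Z).
\]
The Kirby-Siebenmann class and the $2$-localised surgery obstruction are
\begin{equation}\label{eq:normal}
\ks(k,l)=k^2+(l\bmod 2),\qquad \theta(k,l)_{(2)}=I_1(c_*\PD l)+\kappa_3(c_*\PD k).
\end{equation}
Here $\theta$ is a homomorphism to $L^s_5(\Z[\pi])$, and $I_1$ and $\kappa_3$ are natural in $\pi$. See \cite[\S4.2]{Gal} for the first formula, and \cite{TW,HMTW} for the second. The characteristic class corrections in the general formula of \cite{TW} vanish here for degree reasons.

For $b\in H^1(T)$ the Cartan formula gives $bk^2=\mathrm{Sq}^2(bk)+\mathrm{Sq}^1(b^2k)$. Since $T$ is oriented, the Wu formula turns this into $bk^2=w_2(T)bk$. Hence
\begin{equation}\label{eq:wu}
\PD(k^2)=w_2(T)\cap\PD k.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:spin}}

\begin{lem}\label{lem:T}
Let $X$ be as in Theorem~\ref{thm:spin} and let $y\in H_3(\pi)$. There is a smooth $S^2\times D^3$ in the interior of $X\times I$, with exterior $C$, such that $T:=C\cup(D^3\times S^2)$ has fundamental group $\pi$, satisfies $w_2(T)=c^*w$, and has $y\in c_*H_3(T)$.
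\end{lem}

\begin{proof}
The pair $(B\pi,X)$ is $2$-connected, so $\pi_2(X)\cong\pi_3(B\pi,X)\to H_3(B\pi,X)$ is onto. Choose $z\in\pi_2(X)$ mapping to the image of $y$. By the exact sequence of the pair, $z$ is zero in $H_2(X)$, and $y$ is in the image of $H_3(X\cup_ze^3)$.

Represent $z$ by an embedded sphere in $X\times I$. Its normal bundle is trivial, because the universal cover of $X$ is spin. Let $T$ be the result of surgery on it, and let $E\simeq X\cup_ze^3$ be the trace. All of $C$, $T$ and $E$ have fundamental group $\pi$. Since $H^2(E)\to H^2(X)$ is injective, $w_2(E)$ is the pullback of $w$, and so is $w_2(T)$.

It remains to see that $H_3(T)\to H_3(E)$ is onto. Cap off the core of the $3$-handle by a mod $2$ null-homology of $z$ in $X\times I$, to get $d\in H_3(E)$. Then $H_3(E)=H_3(X)\oplus\langle d\rangle$, and $H_3(E)\to H_3(E,T)=\Z/2$ is given by intersection with $d$. This vanishes on $H_3(X)$, which comes from $\partial E$. Also $d\cdot d=0$, since squaring on $H^3(E,\partial E)$ is $\mathrm{Sq}^1\mathrm{Sq}^2$ and $E$ is oriented.
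\end{proof}

We also need Novikov's self-equivalence of $S^2\times S^2$. The space of based degree one self-maps of $S^2$ has $\pi_2\cong\pi_4(S^2)=\Z/2$. Let $\alpha$ represent the generator, with $\alpha(\ast)=\Id$, and define
\[
\Psi\colon D^3\times S^2\to D^3\times S^2,\qquad \Psi(ru,v)=(r\,\alpha(v)(u),v)\quad(0\le r\le1,\ u\in S^2).
\]
This is a homotopy equivalence of pairs. On the boundary it fixes $S^2\vee S^2$ pointwise, so it induces the identity on the cellular chain complex of $S^2\times S^2$. Its normal invariant in $[D^3\times S^2,G/\TOP]=\Z/2$ is the image of $\alpha$ under $\pi_2(G)\to\pi_2(G/\TOP)$. This is non-zero, because $\alpha$ stabilises to the square of the Hopf map, which has Arf invariant one.

\begin{proof}[Proof of Theorem~\ref{thm:spin}]
Suppose that $I_1(a)+\kappa_3(y)=0$. Take $T$ from Lemma~\ref{lem:T}, and choose $(k,l)$ with $c_*\PD k=y$ and $c_*\PD l=a$. By \eqref{eq:normal}, $\theta(k,l)$ has odd order. Passing to an odd multiple changes neither $k$ nor $l\bmod2$, so we may assume that $\theta(k,l)=0$. By \eqref{eq:normal} and \eqref{eq:wu}, $\ks(k,l)$ is dual to $u:=(a\bmod2)+w\cap y$.

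The restriction of $(k,l)$ to $D^3\times S^2$ is the normal invariant of either $\Id$ or $\Psi$. Call this map $\Phi$. By extending a normal bordism, we may represent $(k,l)$ by a degree one normal map
\[
h\cup\Phi\colon T'=C'\cup(D^3\times S^2)\longrightarrow C\cup(D^3\times S^2)=T
\]
which is the identity on $\partial T$. On the boundary $h$ is a simple homotopy equivalence. Since $\Phi$ is a homotopy equivalence and $\pi_1(C)\cong\pi_1(T)$, the surgery obstruction of $h$ is $\theta(k,l)=0$. By $5$-dimensional topological surgery relative to the boundary, we may assume that $h$ is a simple homotopy equivalence. Put
\[
W:=C'\cup(S^2\times D^3).
\]

This is a cobordism from $X$ to itself, and $h$ identifies the fundamental group of each end with $\pi_1(W)=\pi_1(C')\cong\pi$. The manifolds $W$ and $X\times I$ are obtained from $C'$ and $C$ by attaching a $3$-cell and a $5$-cell to $S^2\times S^2$ in the same way. As $h$ induces the identity on the cellular chains of $S^2\times S^2$, it extends by the identity on these two cells to a chain map
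\[
C_*(W;\Z[\pi])\to C_*(X\times I;\Z[\pi]).
\]
This is a simple equivalence on the subcomplex given by $C'$ and a based isomorphism on the quotient, so it is a simple equivalence. It is the identity on both ends. Therefore $W$ is a neutral $s$-cobordism.

Both $W$ and $T'$ are obtained by gluing a smooth piece to $C'$. By (P1), $\ks(W)=\ks(T')=u$ in $H_1(\pi)$. If $\pi$ is good, then $W$ is a product, and $u\in R(X)$ by \eqref{eq:product}.
\end{proof}

\subsection{Applications}

\begin{cor}\label{cor:K}
The group $K(\pi,w)$ contains $[g]$ for every $g\in\pi$ of finite order. If $w$ is non-zero on a subgroup $\langle\tau\rangle$ of order two, then it contains $[\gamma]$ for every $\gamma$ commuting with $\tau$.
\end{cor}

\begin{proof}
The group $L^s_5(\Z[\langle g\rangle])$ vanishes, since $\langle g\rangle$ is finite cyclic \cite{Bak}. So $I_1([g])=0$ by naturality.

By Shaneson splitting \cite{Sha} and \cite[Theorem 13A.1]{Wal3}, the group $L^s_5(\Z[\Z\times\Z/2])\cong L_4(\Z[\Z/2])\cong\Z^2$ is torsion-free. So $\kappa_3$ vanishes for $\Z\times\Z/2$. Map this group to $\pi$ using $\gamma$ and $\tau$, and let $y$ be the image of $[S^1\times\RP^2]$. Then $\kappa_3(y)=0$, and $w\cap y$ is either $[\gamma]$ or $[\gamma]+[\tau]$. We already know that $[\tau]\in K(\pi,w)$.
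\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Finite groups are good. If the universal cover is not spin, use case (i). Otherwise $K(\pi,w)=H_1(X)$ by Corollary~\ref{cor:K}, and we showed above that $K(\pi,w)\subset R(X)$.
\end{proof}

\section{Simply-connected summands}\label{sec:summands}

Here we prove Theorem~\ref{thm:summands}, and then give two examples which limit possible extensions of Theorem~\ref{thm:main}.

\subsection{Proof of Theorem~\ref{thm:summands}}

\begin{proof}[Proof of sufficiency]
If $Q$ is odd, then the punctured copy of $Y$ in $X$ contains an odd sphere. It is $\pi_1$-null, so Theorem~\ref{thm:main}(ii) applies.

Let $Q$ be even and as in (b). By the classification of indefinite forms and Freedman's theorem, $Y$ has a connected summand $Y_1$ which is either $S^2\times S^2$, or is definite of rank $8$ modulo $16$. In either case $U=(S^1\times D^3)\#Y_1$ has a self-homeomorphism with non-zero invariant which is the identity near the boundary. In the first case this is \cite[Proposition 3.1]{Gal}, which gives such a homeomorphism of $(S^1\times S^3)\#(S^2\times S^2)$ fixing a neighbourhood of $S^1\times\{\mathrm{pt}\}$. In the second case $\ks(Y_1)=1$ by (P2), and we use Lemma~\ref{lem:slide}.

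Write $X\approx X_1\#Y_1$. A class $u\in H_1(X)$ with $w_1(u)=0$ is represented by the core of an embedded $S^1\times D^3\subset X_1$, and we may form the connected sum inside it. This embeds $U$ in $X$. The extension of the homeomorphism by the identity acts trivially on $H_1(X)$, and has invariant $u$ by Lemma~\ref{lem:local}. So $\ker w_1\subset R(X)$. This proves sufficiency in (b), and the last sentence of the theorem.
\end{proof}

\begin{proof}[Proof of necessity in (a)]
Let $Q$ be even of rank $k$. Then $Y\#(-Y)\approx\#^kS^2\times S^2$, so $Y$ is a summand of $X=\RP^4\#(\#^kS^2\times S^2)$. Kreck \cite{Kre} showed that $\RP^4\#K3$ and $\RP^4\#(\#^{11}S^2\times S^2)$ are homeomorphic but not stably diffeomorphic.

Suppose that a self-homeomorphism of $X$ had non-zero invariant in $H_1(X)=\Z/2$. By (P3), so would a self-homeomorphism of $X\#(\#^{11}S^2\times S^2)$. By \eqref{eq:comp} there would then be a homeomorphism $X\#K3\to X\#(\#^{11}S^2\times S^2)$ with zero invariant. By (P3), this contradicts Kreck's theorem.
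\end{proof}

\begin{proof}[Proof of necessity in (b)]
Even definite unimodular forms have rank divisible by $8$. So we may suppose that $Q$ is even and definite, and that all its orthogonal summands have rank divisible by $16$. Attach $2$-handles to $D^4$ to get a smooth manifold $P_Q$ with form $Q$. Its boundary is a homology sphere $\Sigma$ with $\mu(\Sigma)=0$. Let $\Delta$ be the contractible topological manifold bounded by $\Sigma$. A simply-connected spin $4$-manifold with a given homology sphere as boundary is determined up to homeomorphism by its form \cite{Boy}, so $P_Q\approx\Delta\#Y$. Hence $Y$ is a summand of $X:=(S^1\times S^3)\#P_Q$.

Let $f$ be any self-homeomorphism of $X$, and let $Z$ be the region in Lemma~\ref{lem:cover}. It is spin, and its boundary consists of two $3$-spheres and copies of $\Sigma$. Since $Z$ is cut out of $\wt X$ along $3$-spheres, $H_2(Z;\Z)$ is an orthogonal summand of $H_2(\wt X;\Z)=\bigoplus_{\Z}Q$. Being finitely generated, it is an orthogonal summand of a finite sum of copies of $Q$.

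By Eichler's theorem, a definite lattice splits uniquely into indecomposable summands \cite[II.6.4]{MH}. So $H_2(Z;\Z)$ is a sum of indecomposable summands of $Q$, and $\sig(Z)\equiv0\pmod{16}$. By (P2), $\cs(f)=\ks(Z)=0$, whereas $H_1(X)=\Z/2$.
\end{proof}

\subsection{Two examples}

\begin{exa}\label{ex:flat}
Let $X$ be a closed, orientable, flat $4$-manifold which is not spin \cite{PS}. Its fundamental group is good, and $b_1(X)>0$ because $\chi(X)=0$. By Bieberbach's theorem every self-homeomorphism is homotopic to an affine map. The structure set of $X\times I$ relative to its boundary is trivial \cite{FH}, so homotopic homeomorphisms are pseudo-isotopic. Thus $\cs$ vanishes on all self-homeomorphisms of $X$.
\end{exa}

\begin{exa}\label{ex:spin}
Let $\pi$ be finitely presented and let $\phi\colon\pi\to\Z$ be onto. Choose a presentation with generators $t,x_1,\dots,x_m$, where $\phi(t)=1$ and $\phi(x_i)=0$. Let $V=S^1\times D^3\subset S^1\times S^3$, and remove from $V$ neighbourhoods of $m$ standard discs with meridians $x_i$. Represent the relators by a link in $\partial V$ missing these neighbourhoods. Each component is null-homotopic in $\partial V$. After crossing changes, made away from the discs, the link is therefore trivial in $\partial V$, and it bounds disjoint smooth discs outside $V$.

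Adding these discs as $2$-handles gives a spin submanifold $X\subset S^1\times S^3$ with fundamental group $\pi$, whose inclusion induces $\phi$. A homeomorphism $f$ of $X$ fixing $\partial X$ extends to $S^1\times S^3$. There $\cs$ vanishes, by \cite[Lemma 3.5]{Gal} or the case $Q=0$ above. So $\phi_*\cs(f)=0\in\Z/2$, and $X$ does not have full realisation.
\end{exa}

\section{An application to smooth \texorpdfstring{$s$}{s}-cobordisms}\label{sec:scob}

We finish with Theorem~\ref{thm:scob}. Its proof uses the cobordisms constructed above, but not their product structures.

\begin{proof}[Proof of Theorem~\ref{thm:scob}]
Every $u\in H_1(X)$ is $\ks(W)$ for some neutral $s$-cobordism $W$ from $X$ to itself. If the universal cover is not spin, this is Proposition~\ref{prop:cobordism} with $V=X$. Otherwise it follows from the proof of Theorem~\ref{thm:spin} and Corollary~\ref{cor:K}.

Let $W'$ be a topological $s$-cobordism from $X$ to a smooth manifold $X'$, such as the mapping cylinder of a homeomorphism. Choose $W$ with $\ks(W)=\ks(W')$ in $H_1(X)$. Then $W\cup_XW'$ is an $s$-cobordism from $X$ to $X'$. By (P1) its Kirby-Siebenmann invariant vanishes, so the smoothing of its boundary extends over it.
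\end{proof}

\end{document}
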